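\documentclass{amsart}
\usepackage{amssymb}

\title[Volume estimates and reducible Dehn fillings]{Volume estimates for
hyperbolic $3$--manifolds with reducible Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cut}{\backslash\!\backslash}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\guts}{Guts}

\begin{document}

\begin{abstract}
Suppose that a Dehn filling of an orientable hyperbolic $3$--manifold $M$ is a
connected sum of $k\geq 2$ manifolds with non-empty boundary. It is shown that
the volume of $M$ is at least that of $k$ regular ideal octahedra. This
verifies Agol's conjectured lower bound on volume per cusp for links in which
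all but a vanishing proportion of the components form a totally split sublink.
In particular, a hyperbolic Brunnian link with $n\geq 3$ components has volume
at least that of $n-1$ octahedra, and the Borromean rings have the least volume
among such links.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_8=3.66386\ldots$ denote the volume of the regular ideal octahedron.
Atkinson showed in \cite{atkinson} that an ideal right-angled polyhedron with
$n$ vertices has volume at least $(n-2)V_8/4$. Four copies of such a polyhedron
form an orientable manifold with $n$ cusps, so for these manifolds each cusp
accounts for about $V_8$ of the volume. Agol conjectured in \cite{agol} that
this is a general phenomenon: if $v_n$ is the least volume of an orientable
hyperbolic $3$--manifold with $n$ cusps, then $v_n/n$ tends to $V_8$. Cyclic
covers of the Whitehead link complement show that $v_n\leq (n-1)V_8$, so the
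content of the conjecture is a lower bound.

Adams proved in \cite{adams} that $v_n\geq nV_3$, where $V_3=1.01494\ldots$ is
the volume of the regular ideal tetrahedron. The cases of two and four cusps
were treated by Agol \cite{agol} and Yoshida \cite{yoshida}. Purcell obtained
the sharp bound $2(k-1)V_8$ for fully augmented links with $k$ crossing
circles, and for their analogues with many strands
\cite{purcelltwist, purcellintro}. Her estimate, like Atkinson's, comes from
applying a theorem of Miyamoto to the fixed surface of a reflection.

In this paper the reflection is replaced by a topological hypothesis: the cusps
being counted can be separated from one another by spheres after other cusps
have been filled. The crossing circles of an augmented link have this property,
as do the components of any trivial sublink of any link. It will be shown that
each such cusp accounts for $V_8$. The spheres may meet the cores of the filling
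any number of times, and the manifold need not have any symmetry.

Agol's conjecture is not proved in general here, and the estimate obtained is
only shown to be sharp when two cusps are counted. For more cusps it is within
a factor of two of the best possible one.

The starting point is Agol's method of annular compressions \cite{agol}.
Yoshida \cite{yoshida} observed that it places at least one annulus or torus in
the guts for each cusp missed by an essential surface. A count of these annuli
gives only $V_8/3$ for each, because three of them may end on one
thrice-punctured sphere. The main new step is to choose the spheres so that
each compressed cusp receives two boundary components of the guts which are not
shared with any other cusp.

All $3$--manifolds in this paper are orientable, and all hyperbolic manifolds
have finite volume.

\section{Summary of results}

A cusped hyperbolic manifold will be identified with the compact manifold $M$
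of which it is the interior. A \textit{Dehn filling} of $M$ is obtained by
attaching solid tori to some of the components of $\partial M$. The main result
is the following.

\begin{theorem}\label{main}
Let $M$ be a hyperbolic $3$--manifold and let $k\geq 2$. If some Dehn filling
of $M$ is a connected sum of $k$ manifolds, each with non-empty boundary, then
$$\vol(M)\geq k\cdot V_8.$$
\end{theorem}

The proof occupies Sections~\ref{S:pants} and \ref{S:spheres}. The results from
the literature on which it depends are stated in Section~\ref{S:guts}.

Say that a link in $S^3$ is \textit{$k$--split} if it lies in $k$ disjoint
balls, each of which contains at least one component. A trivial link with $k$
components is an example.

\begin{theorem}\label{links}
For $k\geq 2$, let $s_k$ be the least volume of a hyperbolic link in $S^3$
which has a $k$--split sublink. Then
$$k\cdot V_8\leq s_k\leq (2k-2)\cdot V_8.$$
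In particular $s_2=2V_8$, the volume of the Borromean rings.
\end{theorem}

This gives the lower bound in Agol's conjecture for the following families.

\begin{corollary}\label{asymptotic}
Let $L_i$ be hyperbolic links with $n_i$ components, where $n_i\to\infty$. If
$L_i$ has a $k_i$--split sublink and $k_i/n_i\to 1$, then
$$\liminf_{i\to\infty}\frac{\vol(S^3- L_i)}{n_i}\geq V_8.$$
\end{corollary}

A non-trivial link is \textit{Brunnian} if all of its proper sublinks are
trivial. For these links the bound is exactly the volume of the $n$--cusped
cyclic cover of the Whitehead link complement.

\begin{corollary}\label{brunnian}
If $L$ is a hyperbolic Brunnian link with $n\geq 3$ components, then
$$\vol(S^3- L)\geq (n-1)\cdot V_8.$$
The Borromean rings realize the least volume among all such links.
\end{corollary}

The last three statements will be deduced in Section~\ref{S:examples}.

\section{Lower volume bounds from essential surfaces}\label{S:guts}

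For a compact surface $S$, write $\|S\|=-\chi(S)$. An \textit{essential
surface} in a hyperbolic manifold $M$ will mean a non-empty, orientable,
properly embedded, incompressible surface, each component of which has negative
Euler characteristic. It may be disconnected and may have parallel components.
Since $\partial M$ consists of tori, it is boundary incompressible.

Let $P$ be an essential surface and let $X=M\cut P$ be the result of cutting
$M$ along it. Denote by $\partial_0X$ the part of $\partial X$ formed by the
two sides of $P$. If $P$ meets a torus $T\subset\partial M$, the annuli into
which it cuts $T$ will be called \textit{gaps}. The characteristic annuli of
$X$, which have boundary in $\partial_0X$, divide $X$ into parts of three kinds
\cite[Section 2]{agol}, \cite[Section 2]{yoshida}:
\begin{enumerate}
\item solid tori and collars of tori of $\partial M$;
\item $I$--bundles over surfaces of negative Euler characteristic, with
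horizontal boundary in $\partial_0X$, which will be called \textit{pages};
\item manifolds $G$ admitting a hyperbolic structure with totally geodesic
boundary $\partial_0G=G\cap\partial_0X$.
\end{enumerate}
The union of the parts of the third kind is $\guts(P)$. The rest of
$\partial G$, denoted by $\partial_cG$, consists of annular cusps and torus
cusps. Note that $\|\partial_0G\|=-2\chi(G)$ is a positive even integer.

The doubles of the components of $\guts(P)$ are the hyperbolic pieces of the
double of $X$ along $\partial_0X$. It follows that the guts are unchanged if
$X$ is first cut along an essential annulus with boundary in $\partial_0X$,
the two copies of that annulus being treated as cusps.

\begin{theorem}[Agol--Storm--Thurston {\cite[Theorem 9.1]{ast}}]\label{ast}
If $P$ is an essential surface in a hyperbolic $3$--manifold $M$, then
$\vol(M)\geq\vol(\guts(P))$.
\end{theorem}

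\begin{theorem}[Miyamoto \cite{miyamoto}]\label{miyamoto}
If $G$ is a hyperbolic $3$--manifold with totally geodesic boundary
$\partial_0G$, then
$$\vol(G)\geq \|\partial_0G\|\cdot\frac{V_8}{2}.$$
\end{theorem}

A \textit{compressing annulus} for $P$ \textit{toward} a torus
$T\subset\partial M$ is an embedded annulus with one boundary curve in $T$,
which meets $P$ only in its other boundary curve, that curve being essential
and non-peripheral in $P$. The corresponding \textit{annular compression} cuts
$P$ along this curve and extends the two new boundary curves to $T$ along
parallel copies of the annulus. The result is an essential surface with the
same Euler characteristic and two more boundary curves \cite[Section 2]{agol}.
Every sequence of annular compressions therefore terminates.

The next lemma is contained in the proof of \cite[Theorem 3.4]{agol}; see also
\cite[Section 2]{yoshida}. It holds because a part of the first kind which
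meets $T$ gives a compressing annulus toward $T$.

\begin{lemma}[Agol]\label{gaps}
Suppose that an essential surface $P$ has no compressing annulus toward $T$. If
$P$ is disjoint from $T$, then $T$ is a torus cusp of $\guts(P)$. Otherwise,
each gap in $T$ is either an annular cusp of $\guts(P)$ or a vertical boundary
annulus of a page.
\end{lemma}

These statements will also be applied to a surface $Y$ in a manifold $G$ with
totally geodesic boundary, where $Y$ is disjoint from $\partial_0G$ and
$\partial Y\subset\partial_cG$. To do so, double $G$ along $\partial_0G$ and
use the union of $\partial_0G$ with both copies of $Y$. In this setting
$\guts(Y)$ denotes the part of the guts which lies in $G$, so that
$\vol(G)\geq\vol(\guts(Y))$.

\section{Lower volume bound for manifolds bounded by thrice-punctured spheres}
\label{S:pants}

This section shows that a torus cusp improves Miyamoto's bound by $V_8$ when
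almost all of the boundary is rigid. The idea of cutting along a second,
homologically non-trivial surface is due to Yoshida \cite[Section 4]{yoshida},
who considered the case $\|\partial_0G\|=2$. The proof below does not use his
result.

\begin{proposition}\label{pants}
Let $G$ be a connected hyperbolic $3$--manifold with totally geodesic boundary
and a torus cusp $T$. Suppose that $\partial_0G$ consists of thrice-punctured
spheres $R_1,\dots,R_r$, where $r\geq1$, and at most one other component $F$,
which is a four-punctured sphere. Then
$$\vol(G)\geq \bigl(\|\partial_0G\|+2\bigr)\cdot\frac{V_8}{2}.$$
\end{proposition}

By Theorems~\ref{ast} and \ref{miyamoto}, it is enough to find an essential
surface in $G$ whose guts have boundary of Euler characteristic at most
$\chi(\partial_0G)-2$.

Let $x$ be the Thurston norm on $H_2(G,\partial_cG)$ \cite{thurston}. It is
positive on non-zero classes because $G$ is hyperbolic. Call an oriented
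surface $Y$ \textit{minimal} if $\|Y\|=x([Y])$ and every component of $Y$ has
negative Euler characteristic. Each non-zero integral class has a minimal
representative, and minimal surfaces are essential. Write $Y^+$ and $Y^-$ for
the two sides of $Y$ in $G\cut Y$, and set
$$a^{\pm}(Y)=\|Y^{\pm}\cap\guts(Y)\|.$$

\begin{lemma}\label{class}
There is a class $\xi\in H_2(G,\partial_cG;\ZZ)$ such that every minimal
surface $Y$ representing $\xi$ meets $T$ and has the following properties.
\begin{enumerate}
\item Every page joins $Y^+$ to $Y^-$, with the possible exception of one page
which joins $Y^+$ to a pair of pants in $F$.
\item No characteristic annulus has both boundary curves in $\partial_0G$, and
every component of $\guts(Y)$ meets $Y^+\cup Y^-$.
\item If $f\in\{0,1\}$ is the number of exceptional pages, then
$$a^-(Y)=a^+(Y)+f\qquad\text{and}\qquad
\|\partial_0\guts(Y)\|=\|\partial_0G\|+2a^+(Y).$$
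\end{enumerate}
\end{lemma}

\begin{proof}
Attach a $2$--handle to each annular cusp of $G$. The components of
$\partial_0G$ are planar, so they become spheres. After these are capped, the
boundary consists of tori, and duality gives a first cohomology class which is
non-zero on $T$. Its restriction $\eta\in H^1(G;\ZZ)$ vanishes on
$\partial_0G$, so it lifts to
$$H^1(G,\partial_0G;\ZZ)\cong H_2(G,\partial_cG;\ZZ).$$
Adding the class of a component of $\partial_0G$ to a lift gives another lift,
and every surface representing a lift meets $T$.

Let $\xi$ be a lift of least norm and let $Y$ be a minimal representative. No
page has its whole horizontal boundary in $\partial_0G$, since $G$ is
acylindrical. No page has its whole horizontal boundary in $Y^+$ or in $Y^-$,
since replacing that horizontal boundary by the vertical boundary would reduce
$\|Y\|$ without changing $[Y]$.

Let $R$ be a component of $\partial_0G$, and let $f^{\pm}(R)$ be the sum of
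$\|\cdot\|$ over the bases of the pages which join $R$ to $Y^{\pm}$. Orient the
components of $\partial_0G$ so that in a page joining $R$ to $Y^+$ the two
horizontal boundary components are oppositely oriented. Add to $Y$ a parallel
copy of $\pm R$ and cancel across the pages joining $R$ to $Y^{\pm}$. This
shows that
\begin{equation}\label{exchange}
x(\xi\pm[R])\leq x(\xi)+\|R\|-2f^{\pm}(R).
\end{equation}
Hence $f^{\pm}(R_i)=0$ and $f^{\pm}(F)\leq1$.

If $F$ is present, then $[F]\neq0$ because $\partial_0G$ is disconnected, so
$x(\xi-t[F])$ is unbounded as $t\to\infty$. The lift of least norm may
therefore be chosen with $x(\xi-[F])>x(\xi)$. Then \eqref{exchange} gives
$f^-(F)=0$ for every minimal representative, which proves (1).

An incompressible annulus with both boundary curves in $\partial_0G$ is
parallel in $G$ into $\partial_0G$ or to an annular cusp. If it misses $Y$,
then so does the solid torus realizing the parallelism, because a solid torus
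cannot contain a component of $Y$. Such an annulus is thus not characteristic.
Consequently a component of $\guts(Y)$ missing $Y^+\cup Y^-$ would be all of
$G$, which is impossible as $Y$ is non-empty. This proves (2).

The first equation in (3) follows from (1) and $\|Y^+\|=\|Y^-\|$. The second
follows from the first, since
$$\|\partial_0\guts(Y)\|=\|\partial_0G\|-f+a^+(Y)+a^-(Y).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pants}]
If some minimal representative of $\xi$ has $a^+\geq1$, then the proposition
follows from Lemma~\ref{class}(3). Assume that $a^+(Y)=0$ for every minimal
representative $Y$. The guts of each such $Y$ contain all of the $R_i$. By
Lemma~\ref{class}, they are connected, $f=a^-(Y)=1$, and
\begin{equation}\label{same}
\|\partial_0\guts(Y)\|=\|\partial_0G\|.
\end{equation}
A separating surface with larger guts will be constructed in three steps.

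\smallskip
\noindent\textit{Step 1: The curves in which a minimal representative meets $T$
are coherently oriented, and it has no compressing annulus toward $T$.}

An annular compression toward $T$ produces another minimal representative, with
two oppositely oriented curves on $T$. So if either assertion fails, there is a
minimal representative $Y$ with incoherently oriented curves on $T$ and no
compressing annulus toward $T$. Some gap in $T$ then has both boundary curves
in $Y^+$. This gap is not in a page, by Lemma~\ref{class}(1). It is a cusp of
the guts by Lemma~\ref{gaps}, contrary to $a^+(Y)=0$.

\smallskip
\noindent\textit{Step 2: Construction of the surface.}

Choose a minimal representative $Y$ with no compressing annuli at all, and let
$H=\guts(Y)$. Then $\partial_0H$ consists of the $R_i$, a pair of pants
$V\subset F$, and a surface $Z\subset Y^-$ with $\|Z\|=1$. Let $c$ be the
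boundary curve of $V$ which is not peripheral in $F$, and let $V'$ be the pair
of pants on the other side of $c$. As $F$ is totally geodesic, $c$ is neither
trivial nor parabolic in $G$.

By Lemma~\ref{gaps}, the boundary curves of the $R_i$ and the other two
boundary curves of $V$ lie on gaps. The characteristic annulus $A$ in the
frontier of $H$ which ends on $c$ has its other end on $Z$. There is at most
one further annulus $A'$ in the frontier of $H$, and it has both ends on $Z$.
Moreover $H$ misses $T$, since by Step 1 each gap in $T$ has one boundary curve
in $Y^+$.

If $A'$ exists, surger $Y$ along it and discard any null-homologous annuli or
tori. Both ends of $A'$ lie in $Y^-$, so the result is again a minimal
representative of $\xi$. Rename it $Y$, and rename $Z\cup A'$ as $Z$. In either
case $H$ is now cut off from $X=G\cut Y$ by the single essential annulus $A$.
The guts of $X$ are connected and contain $R_1$, so they are the guts of $H$,
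with $A$ treated as a cusp.

Push $Z$ slightly into $H$, push $V'$ slightly into $X- H$, and join the two
along the core of $A$. This gives a properly embedded surface $Z^*$, disjoint
from $Y$ and from $T$, with $\|Z^*\|=2$. One component $N$ of $G\cut Z^*$ is the
union of a copy of $H$ and the product $V'\times I$ along half of $A$. Thus the
guts of $N$ satisfy \eqref{same}, and $N$ misses $T$.

\smallskip
\noindent\textit{Step 3: The surface $Z^*$ is incompressible and has no
compressing annulus toward $T$.}

A compressing disk can be made disjoint from the incompressible surface $Y$.
Choose such a disk $B$ meeting $A$ minimally. Circles of $B\cap A$ are
inessential in $A$ and can be removed. An arc of $B\cap A$ has both ends on the
core of $A$, so it cuts a half-disk from $A$. Surgering $B$ along an outermost
half-disk gives a compressing disk meeting $A$ fewer times. Hence $B$ misses
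$A$, and $\partial B$ lies in the copy of $Z$ or of $V'$. Both are
incompressible, which is a contradiction.

Now let $B$ be a compressing annulus toward $T$, positioned so that its curve
on $T$ meets $\partial Y$ minimally. An arc of $B\cap Y$ would join two
intersection points on $T$ of opposite signs, so by Step 1 there are no arcs.
Inessential circles of $B\cap Y$ can be removed. By Step 1, the essential
circle nearest to $T$ is peripheral in $Y$. It is parallel to a curve of
$\partial Y$ on $T$, since essential curves in distinct cusps are not
homotopic. Rerouting $B$ alongside this collar in $Y$, from the circle of
$B\cap Y$ closest to $\partial Y$, reduces $B\cap Y$. So $B$ may be taken
disjoint from $Y$.

No circle of $B\cap A$ is essential, because $c$ is not parabolic. Arcs are
removed as before. Each surgery splits off a disk, whose boundary is trivial in
$Z^*$, so the isotopy class of $B\cap Z^*$ is unchanged. Thus $B$ may be taken
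disjoint from $A$. Since $H$ misses $T$, the annulus $B$ lies outside $H$ and
ends on the copy of $V'$. The only essential simple curve there which is not
peripheral in $Z^*$ is $c$, and $c$ is not parabolic. This contradiction
completes Step 3.

\smallskip
By Lemma~\ref{gaps}, $T$ is a cusp of a component of $\guts(Z^*)$. This
component is not in $N$, so
$\|\partial_0\guts(Z^*)\|\geq\|\partial_0G\|+2$, as required.
\end{proof}

\section{Lower volume bound for manifolds with a reducible filling}
\label{S:spheres}

Theorem~\ref{main} is proved in this section. Let $W$ be the given Dehn filling
of $M$, let $K\subset W$ be the union of the cores of the attached solid tori,
and choose boundary tori $T_1,\dots,T_k$ of $W$, one from each summand.
Surfaces in $W$ will always meet the solid tori in meridian disks. The
\textit{weight} $|\Sigma|$ of such a surface is the number of points of
$\Sigma\cap K$.

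A \textit{system} is a finite union $\SSS$ of disjoint spheres in the interior
of $W$ such that no component of $W-\SSS$ contains two of the $T_i$. A system
exists by hypothesis, and it is non-empty since $k\geq2$. Say that $\SSS'$ is
\textit{simpler} than $\SSS$ if, at the greatest weight for which they have
different numbers of spheres, $\SSS'$ has fewer. There is no infinite sequence
of successively simpler systems. Fix a simplest system $\SSS$.

\begin{lemma}\label{essential}
The surface $S=\SSS\cap M$ is essential.
\end{lemma}

\begin{proof}
No sphere has weight $1$, as $\partial M$ is incompressible. Since $M$ is
irreducible and has no essential annuli, a sphere of weight $0$ or $2$ bounds a
ball in $W$. Deleting it, together with any spheres in that ball, would give a
simpler system.

If $S$ were compressible, it would have a compressing disk with interior
disjoint from $S$. Surgery along this disk replaces one sphere by two of
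smaller weight. It does not join distinct complementary regions, so it would
also give a simpler system.
\end{proof}

Starting from $S$, perform annular compressions toward the tori $T_1,\dots,T_k$
until no more are possible, and call the resulting surface $P$. The components
of $P$ correspond to the components of $S$ cut along a family $\CC$ of disjoint
essential curves. They are planar and have negative Euler characteristic. The
surface $S$ is recovered, up to isotopy, by rejoining the boundary curves of
$P$ with nested annuli in thin collars of the $T_j$.

Each curve of $\CC$ gives two curves $b,b^*$ of $\partial P$ on one of the
$T_j$, and it divides its sphere into two disks. Let $D(b)\subset\SSS$ be the
disk which contains the component of $P$ with boundary curve $b$, so that
$D(b^*)$ is the other one. No two curves of $\CC$ are parallel in $S$, and
hence
\begin{equation}\label{nested}
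D(b')\subsetneq D(b)\quad\text{implies}\quad |D(b')|<|D(b)|.
\end{equation}
If $P$ meets $T_j$, let $w_j$ be the least value of $|D(b)|$ over the curves
$b$ of $P\cap T_j$. Such a curve is \textit{light} if $|D(b)|=w_j$, and
\textit{heavy} otherwise.

\begin{lemma}\label{light}
If $b\subset T_j$ is light, then the interior of $D(b)$ contains no curve of
$\CC$ which was compressed toward $T_j$. Each component of $P$ has at most one
light boundary curve.
\end{lemma}

\begin{proof}
The first statement is immediate from \eqref{nested}. Suppose that
$b\subset T_j$ and $b'\subset T_l$ are distinct light curves on the same
component of $P$. Then $D(b'^*)\subsetneq D(b)$, so
$$w_l\leq|D(b'^*)|<|D(b)|=w_j.$$
By symmetry $w_j<w_l$, which is a contradiction.
\end{proof}

The next lemma is where the choice of $\SSS$ is used in full.

\begin{lemma}\label{protected}
A gap in $T_j$ which is bounded by one light curve and one heavy curve is an
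annular cusp of $\guts(P)$.
\end{lemma}

\begin{proof}
Let $A$ be the gap, with light boundary curve $b_0$ and heavy boundary curve
$b_1$. Number the remaining curves of $P\cap T_j$ so that $b_0,b_1,\dots,b_s$
are in cyclic order, and write $w=w_j$. Undo the compressions toward all tori
other than $T_j$, and cap the meridians of $K$ with disks. This gives a planar
surface $Q\subset W$ with boundary $b_0\cup\dots\cup b_s$, which agrees with
$\SSS$ outside a collar of $T_j$. By Lemma~\ref{light}, the component $E$ of
$Q$ containing $b_0$ is a disk of weight $w$.

First a new system is built by capping the rest of $Q$ with copies of $E$. Let
$U$ be a thin regular neighborhood of $T_j\cup E$. Its frontier is a sphere
$\Sigma_E$ of weight $2w$, containing two parallel copies of $E$. Let $E^+$ be
the copy on the side of $A$. In a thin collar $\Sigma_E\times[0,1]$ outside
$U$, where $\Sigma_E=\Sigma_E\times\{0\}$, the surface $Q$ consists of annuli
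$\beta_i\times[0,1]$, with $\beta_i$ parallel to $b_i$ for $1\leq i\leq s$. The
circles $\beta_i$ bound nested disks
$$E^+\subset\Delta_1\subset\dots\subset\Delta_s\subset\Sigma_E,$$
each of weight $w$. Choose $1=t_1>t_2>\dots>t_s>0$. Remove from $Q$ its
intersection with $U$ and the annuli $\beta_i\times[0,t_i]$, and add the disks
$\Delta_i\times\{t_i\}$. The result is a union of disjoint spheres. Let $\SSS'$
consist of these spheres together with $\Sigma_E$.

To see that $\SSS'$ is a system, note that $\Sigma_E$ cuts $T_j$ off from all
other boundary tori. Each component of the complement of $\SSS'$ in the collar
meets $\Sigma_E\times\{1\}$ in a single component of the complement of the
circles $\beta_i\times\{1\}$. A path in $W-\SSS'$ joining two of the other
$T_i$ could therefore be rerouted to avoid both $U$ and $Q$. It would then
avoid $\SSS$, which is impossible.

Next the weights are compared. Let $\Sigma$ be a sphere of $\SSS$ which was
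compressed toward $T_j$, so that $|\Sigma|\geq2w$. If $Q_0\neq E$ is a
component of $Q$ coming from $\Sigma$, then the corresponding sphere of $\SSS'$
is obtained by replacing each disk of $\Sigma- Q_0$ with a disk of weight $w$.
Its weight is at most $|\Sigma|$. Equality holds only if all disks of
$\Sigma- Q_0$ have weight $w$. In that case, by Lemma~\ref{light}, these disks
are the other components of $Q$ coming from $\Sigma$, and they give only
spheres of weight $2w$. So each sphere of $\SSS$ of weight greater than $2w$ is
replaced either by
\begin{enumerate}
\item[(a)] one sphere of the same weight, and possibly spheres of weight $2w$,
or by
\item[(b)] spheres of strictly smaller weight.
\end{enumerate}
All other spheres of $\SSS'$ have weight at most $2w$.

Let $Q_1$ be the component of $Q$ containing $b_1$, and let $\Sigma_1$ and
$\Sigma_1'$ be the corresponding spheres of $\SSS$ and $\SSS'$. Since $b_1$ is
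heavy, $|\Sigma_1|>2w$ and $Q_1$ is not a disk of weight $w$. Hence $\Sigma_1'$
is the only sphere arising from $\Sigma_1$ which can have weight $|\Sigma_1|$.

Now suppose that $A$ is not a cusp of the guts. By Lemma~\ref{gaps} it is a
vertical boundary annulus of a page. The page is a product, because $b_0$ and
$b_1$ lie on different components of $P$. Its base contains an essential arc
with both ends on the boundary curve corresponding to $A$. Let $B$ be the
vertical disk over this arc. One horizontal side of $B$ is an essential arc in
the planar component of $P$ containing $b_0$. Every other boundary curve of
that component bounds a disk of positive weight in $E$, so this arc divides $E$
into two disks which both meet $K$.

After it is trimmed back to $\Sigma_E\times\{1\}$, the disk $B$ has boundary on
$\Sigma_1'$ and interior disjoint from $\SSS'\cup K$. Its boundary crosses
$E^+\times\{1\}$ in a single copy of the arc just described. Surgery along $B$
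therefore replaces $\Sigma_1'$ by two spheres of smaller weight. In the
resulting system $\SSS''$, the sphere $\Sigma_1$ falls under case (b).

Let $w'>2w$ be the greatest weight of a sphere of $\SSS$ falling under case
(b). Then $\SSS''$ has the same number of spheres as $\SSS$ of each weight
above $w'$, and fewer of weight $w'$. This contradicts the choice of $\SSS$.
\end{proof}

\begin{proposition}\label{marks}
Suppose that $P$ meets exactly $q$ of the tori $T_1,\dots,T_k$. Then $2q$
distinct components of $\partial_0\guts(P)$ can be marked in such a way that
every component $G$ of $\guts(P)$ which contains a marked surface has
disconnected boundary $\partial_0G$.
\end{proposition}

\begin{proof}
Suppose that $P$ meets $T_j$. Two different pairs $(b,A)$ will be selected, in
which $b\subset T_j$ is a light curve and $A$ is a gap adjacent to $b$ which is
a cusp of $\guts(P)$.

If $T_j$ carries a heavy curve, then in the cyclic order there are at least two
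gaps between a light curve and a heavy curve. By Lemma~\ref{protected} these
give two pairs.

If all curves on $T_j$ are light, let $A$ be the gap created by the last
compression toward $T_j$. If $A$ were a vertical boundary annulus of a page,
then the vertical disk used in the previous proof would be a compressing disk
for $S$. This is the argument of \cite[Lemma 3.3]{agol}. So $A$ is a cusp of
the guts, and its two boundary curves give two pairs.

For each selected pair $(b,A)$, mark the component of $\partial_0\guts(P)$
which meets $A$ along $b$. It lies in one side of the component of $P$
containing $b$, namely the side facing $A$. By Lemma~\ref{light}, that
component of $P$ determines $b$, and the side then determines $A$. The marked
surfaces are therefore distinct. Also by Lemma~\ref{light}, the other boundary
curve of $A$ lies on a different component of $P$, which gives the last
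assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a component $G$ of $\guts(P)$, let $m(G)$ be the number of marked
components of $\partial_0G$, and let $t(G)$ be the number of the $T_i$ which
are torus cusps of $G$. A path in $M- P$ between two such tori can be pushed
out of the collars in which $P$ differs from $S$. Since $\SSS$ is a system, it
follows that $t(G)\leq1$. By Proposition~\ref{marks} and Lemma~\ref{gaps},
$$\sum_G m(G)=2q\qquad\text{and}\qquad\sum_G t(G)=k-q.$$
It will be shown that each component satisfies
\begin{equation}\label{each}
\vol(G)\geq\bigl(m(G)+2t(G)\bigr)\cdot\frac{V_8}{2}.
\end{equation}

Every component of $\partial_0G$ has negative Euler characteristic, so
$\|\partial_0G\|\geq m(G)$. Theorem~\ref{miyamoto} then gives \eqref{each}
unless
$$t(G)=1\qquad\text{and}\qquad\|\partial_0G\|\leq m(G)+1.$$
In this case $m(G)\geq1$, because $\|\partial_0G\|\geq2$. So $\partial_0G$ is
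disconnected by Proposition~\ref{marks}. Its components are planar and there
are at least $m(G)$ of them. Hence all of them are thrice-punctured spheres,
except for at most one four-punctured sphere, and at least one is a
thrice-punctured sphere. Proposition~\ref{pants} applies and gives
\eqref{each}.

Summing \eqref{each} over all components and applying Theorem~\ref{ast} yields
$$\vol(M)\geq\bigl(2q+2(k-q)\bigr)\cdot\frac{V_8}{2}=k\cdot V_8.\qedhere$$
\end{proof}

\section{Links realizing the upper bound estimate}\label{S:examples}

It remains to apply Theorem~\ref{main} to links and to compare it with
examples.

\begin{proof}[Proof of Theorem~\ref{links}]
Let $L$ be a hyperbolic link with a $k$--split sublink $L'$. Filling the
components of $L- L'$ along their meridians gives the exterior of $L'$, which
is a connected sum of $k$ link exteriors. Theorem~\ref{main} gives the lower
bound.

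The crossing circles of a fully augmented link bound disjoint disks, so they
form a trivial sublink. For each $k\geq2$ there is a fully augmented link with
$k$ crossing circles whose complement consists of two ideal right-angled
polyhedra, each made of $k-1$ regular ideal octahedra
\cite[Section 3]{purcellintro}. These polyhedra belong to the family for which
Atkinson's estimate \cite[Theorem 3.2]{atkinson} is an equality. The link has
volume $(2k-2)V_8$, which gives the upper bound. For $k=2$ it may be taken to
be the Borromean rings.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{asymptotic} and \ref{brunnian}]
In the first corollary, $k_i\geq2$ for large $i$, and Theorem~\ref{links} gives
$\vol(S^3- L_i)/n_i\geq (k_i/n_i)V_8$.

For the second, deleting one component from a Brunnian link with $n\geq3$
components leaves a trivial link with $n-1\geq2$ components. The volume is
therefore at least $(n-1)V_8\geq2V_8$. The Borromean rings are Brunnian and
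have volume $2V_8$.
\end{proof}

Whether $s_k=(2k-2)V_8$ for $k\geq3$ is left open. The proof of
Theorem~\ref{main} relies on the fact that every curve on a sphere bounds a
disk, which is what ties a component of $P$ to a single cusp in
Lemma~\ref{light}. An extension to Agol's conjecture in full would need a
substitute for that step.

\end{document}
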